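\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Diff}{\mathrm{Diff}_0}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\mathsf{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
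\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bg}{\xi_{\circ}}

\title{Classification of holonomies in higher gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adjustments make room for connections on 2-bundles that are not fake-flat, and one of their purposes is to obtain a non-abelian holonomy along surfaces. We determine the reparametrization invariant holonomies of adjusted connections, and of every other kind of higher connection that is locally given by finitely many differential forms. Our main result is that, in dimension at least two, every smooth functional that is gauge invariant and reparametrization invariant is a function of integrals of closed characteristic forms. No locality, functoriality or multiplicativity is assumed. For adjusted Lie 2-groups, the adjusted Kassel-Loday class turns out to be the exact obstruction to surface holonomy. In particular, string connections have none. For ordinary connections, the Chern-Simons invariants are the only smooth diffeomorphism invariants.
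\end{abstract}

\tableofcontents
\setlength{\parskip}{1ex}

\section{Introduction}

Connections on principal bundles have a holonomy around loops, and connections on abelian gerbes have a holonomy around closed surfaces. Higher gauge theory started from the wish to combine the two into a non-abelian holonomy around surfaces \cite{BS}. Schreiber and Waldorf constructed such a holonomy for \emph{fake-flat} connections on 2-bundles \cite{SW}. These connections, however, are locally abelian \cite{Gas,SS}, and they exclude basic examples such as string connections over curved manifolds.

Fake-flatness can be dropped once the structure 2-group carries an \emph{adjustment}. This notion goes back to Sati, Schreiber and Stasheff \cite{SSS} and was developed by Saemann and collaborators \cite{SS,KS,RSW,GST} and by Tellez-Dominguez \cite{TD}. Ludewig and Waldorf \cite{LW} showed that adjusted crossed modules of Lie algebras are classified by an invariant symmetric bilinear form, the adjusted Kassel-Loday class. Waldorf \cite{Wal} then set up the global theory of adjusted connections.

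This leaves the question of what their holonomy is. Kim and Saemann \cite{KS} define a parallel transport in a local gauge, with values in a 3-group. Waldorf \cite{Wal} obtains an ordinary connection on the space of parametrized loops; see also \cite{BG} for a proposal with values in a loop group. In the other direction, the known no-go arguments \cite{Tei,SW} presuppose a particular composition law, and may be evaded by changing it. The goal of this article is to classify all reparametrization invariant holonomies, with no composition law assumed and no commitment to one definition of higher connection.

To this end, we describe a gauge theory by its stack $\X$ of fields on the site of smooth manifolds. We fix a connected oriented manifold $\Sigma$ of dimension $n\geq 2$ and a field $\bg$ on $\Sigma$. An \emph{observable} is a real function $W$ of the fields on $\Sigma$ that is gauge invariant, smooth in families, and invariant under the diffeomorphisms isotopic to the identity. If $\Sigma$ is not compact, then all changes of $\bg$, all gauge transformations and all isotopies are required to have compact support. This case covers parallel transport along bigons and other manifolds with boundary. See Definition~\ref{def:observable}.

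Abelian examples come from \emph{characteristic forms}, that is, closed differential forms associated naturally with every field. We denote by $Z$ the vector space of characteristic $(n+1)$-forms. (If $\X$ is not simply connected, they are taken on the covering of $\X$ determined by $\bg$.) A deformation $\xi=(\xi_t)$ of $\bg$ is a field on $\R\times\Sigma$, and it has a \emph{flux}
\[
\Phi(\xi)\in Z^*,\qquad \Phi(\xi)(\omega):=\int_{[0,1]\times\Sigma}\omega(\xi).
\]
For abelian gerbes the flux is the logarithmic change of the holonomy, and for principal bundles it is the change of the Chern-Simons invariants. Our main result is that an observable sees nothing else.

\begin{theorem}\label{thm:A}
Let $\X$ be any stack, and let $W$ be an observable on a connected oriented manifold $\Sigma$ of dimension $n\geq2$.
\begin{enumerate}
\item For every deformation $\xi$ of $\bg$ there are characteristic forms $\omega_t\in Z$ such that
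\[
\frac{d}{dt}W(\xi_t)=\int_{\{t\}\times\Sigma}\iota_{\partial_t}\,\omega_t(\xi).
\]
\item If $Z$ is finite-dimensional, there is a unique smooth function $f:Z^*\to\R$ such that
\[
W(\xi_1)=f\big(\Phi(\xi)\big)
\]
for all deformations $\xi$ of $\bg$.
\item If in addition $\X$ is simply connected, the functions $f$ that occur are exactly those that are periodic under the fluxes of the deformations from $\bg$ to itself.
\end{enumerate}
\end{theorem}

This is proved as Theorems~\ref{thm:variation} and~\ref{thm:classification}. By Proposition~\ref{prop:potentials}, $Z$ is finite-dimensional whenever the fields are locally given by finitely many differential forms of positive degree. Thus Theorem~\ref{thm:A} applies to ordinary, fake-flat and adjusted connections alike, and to their analogues for higher Lie groups.

Our next result evaluates this classification for adjusted connections. Let $\Gamma$ be a central crossed module of Lie groups with an adapted adjustment. We assume that its homotopy groups $F=\pi_0\Gamma$ and $A=\pi_1\Gamma$ are finite-dimensional, with Lie algebras $\ff$ and $\fa$. Let $B\in\mathrm{Sym}^2(\ff,\fa)^{\mathrm{ad}}$ be the adjusted Kassel-Loday class, and set
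\[
\fb:=\mathrm{span}\,B(\ff,\ff)\subset\fa,\qquad A_B:=A_0\big/\,\overline{\exp\fb},
\]
where $A_0$ is the identity component of $A$.

\begin{theorem}\label{thm:B}
Suppose that $F$ is connected, and let $\Sigma$ be a closed connected oriented surface. On each deformation class of adapted adjusted $\Gamma$-connections over $\Sigma$, integration of the 3-curvature defines a surjective holonomy $\hol$ with values in $A_B$. The observables on this class are exactly the functions $f\circ\hol$ with $f\in C^\infty(A_B)$.
\end{theorem}

This is Theorem~\ref{thm:adjusted} below. It shows that the full holonomy of $A_0$-gerbes survives in the adjusted theory if and only if $B=0$, and that no non-abelian holonomy ever appears. For the string 2-group the group $A_B$ is trivial, and every observable is locally constant.

Smoothness is needed for this classification. The obstruction $B$, on the other hand, is visible without it.

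\begin{theorem}\label{thm:C}
Suppose that the Lie groups in $\Gamma$ have exponential maps. Let $W$ be a gauge invariant and reparametrization invariant function of adapted adjusted $\Gamma$-connections on a connected oriented surface, which is only assumed to be continuous in families. Then $W$ does not change when a compactly supported $\fb$-valued 2-form is added to the 2-form of the connection.
\end{theorem}

This is Theorem~\ref{thm:calabi}. Its proof exhibits the reparametrization anomaly of surface holonomy explicitly, as the product of $B$ with the Calabi invariant \cite{Cal} of an area preserving diffeomorphism.

Theorem~\ref{thm:A} also has a consequence in ordinary gauge theory, which we derive in Section~\ref{sec:ordinary}.

\begin{theorem}\label{thm:D}
Let $F$ be a connected Lie group and $P$ a principal $F$-bundle over a closed connected oriented manifold $\Sigma$ of dimension $n\geq2$. Let $W$ be a smooth function on the space of connections on $P$ that is invariant under all automorphisms of $P$ covering a diffeomorphism isotopic to the identity. If $n$ is even, then $W$ is constant. If $n=2k-1$, then $W$ is a smooth function of the Chern-Simons invariants of the invariant polynomials of degree $k$.
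\end{theorem}

Freed and Hopkins \cite{FH} proved that the Chern-Weil forms are the only natural differential forms of a connection; see also \cite{Pal,NS}. Theorem~\ref{thm:D} is a non-local counterpart of their theorem, and uses it as an input. The closest non-local results we know are the uniqueness theorems for helicity by Kudryavtseva \cite{Kud}, by Enciso, Peralta-Salas and Torres de Lizaur \cite{EPT}, and by Khesin, Peralta-Salas and Yang \cite{KPY}. They concern an abelian field in dimension three. They need invariance only under volume preserving maps, but assume that the derivative of the functional has a continuous kernel. We follow their outline of first identifying the derivative and then connecting the level sets. Their first step rests on dynamical systems, and ours is different.

The idea of our proof is to collapse a disc in $\Sigma$ to a point, which does not change $W$, and to insert small bubbles into the resulting hole. By invariant theory, the leading response of $W$ to a bubble is an $(n+1)$-form, and a rescaling argument shows that this form is the derivative of $W$. It follows that $W$ is invariant under thin homotopies, a notion due to Barrett \cite{Bar}. (In dimension one, smoothness is used in a similar way to reach degenerate reparametrizations in \cite{BP}.) Bubbles can now be attached by whiskers, and for $n\geq2$ every homotopy of whiskers is thin. This variant of the Eckmann-Hilton argument makes the form a characteristic form.

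In Section~\ref{sec:examples} we also discuss categorical tori, fake-flat connections, and the 6-form of eleven-dimensional supergravity. We make no claim about holonomies that depend on a metric, a conformal structure or a foliation of $\Sigma$.

\section{Fields and observables}

We fix our terminology for stacks, and define observables and the flux.

\subsection{Stacks and their coverings}

Manifolds are finite-dimensional and have no boundary, unless stated otherwise. A \emph{stack} $\X$ is a sheaf of $\infty$-groupoids on the site of manifolds and open covers. This includes sheaves of sets, groupoids and bigroupoids. The objects of $\X(M)$ are called \emph{fields} on $M$. We use only two operations. Fields can be pulled back along smooth maps. Fields on two open sets, together with an isomorphism over the intersection, can be glued; the result is unique up to isomorphism, and gluing commutes with pullback. Compatibility between isomorphisms is always meant up to a 2-morphism.

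A \emph{point} of $\X$ is a field $o$ on the one-point manifold, and $o_M$ is its pullback to $M$. A field $\nabla$ on $M$ restricts to a point $\nabla|_q$ for each $q\in M$.

\begin{definition}
A \emph{path} from $o$ to $o'$ is a field $\gamma$ on $\R$ with isomorphisms $\gamma|_0\cong o$ and $\gamma|_1\cong o'$. A \emph{homotopy} between two such paths is a field $h$ on $\R^2$, with coordinates $(t,r)$, together with isomorphisms $h|_{t=0}\cong o_\R$ and $h|_{t=1}\cong o'_\R$. We require that the paths $h|_{r=0}$ and $h|_{r=1}$ are isomorphic to the given ones, compatibly with the identifications at their ends.
\end{definition}

After pullback along a reparametrization that is constant near $0$ and $1$, paths and homotopies can be glued end to end. By the usual arguments, homotopy classes of paths form a groupoid $\Pi(\X)$; see \cite{BBP} for the general theory. We call $\X$ \emph{connected} or \emph{simply connected} if $\Pi(\X)$ is. An isomorphism of points gives a morphism in $\Pi(\X)$, represented by a constant path. A field $\nabla$ on $M$ induces a functor $\nabla_*:\Pi(M)\to\Pi(\X)$.

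Let $E$ be a functor from $\Pi(\X)$ to sets. For each field $\nabla$ on $M$, the functor $E\circ\nabla_*$ defines a covering space of $M$. The fields equipped with a section of this covering space form a stack $\X_E$, called a \emph{covering} of $\X$. Paths and homotopies lift uniquely to $\X_E$ once their initial point is lifted.

\begin{definition}
A \emph{characteristic $k$-form} $\omega$ on $\X$ assigns to every field $\nabla$ on a manifold $M$ a closed form $\omega(\nabla)\in\Omega^k(M)$, which depends only on the isomorphism class of $\nabla$ and is compatible with pullback. We write $Z^k(\X)$ for the vector space of characteristic $k$-forms.
\end{definition}

\subsection{Observables and flux}\label{sec:observables}

Throughout, $\Sigma$ is a connected oriented manifold of dimension $n\geq2$ and $\bg$ is a field on $\Sigma$. For any manifold $M$, we denote by $\Diff(M)$ the group of diffeomorphisms that are joined to the identity by a compactly supported isotopy.

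A \emph{family} over a manifold $S$ is a field $\xi$ on $S\times\Sigma$ together with an isomorphism to the pullback of $\bg$ over $S\times(\Sigma\setminus K)$, for some compact $K\subset\Sigma$. The set $K$ may always be enlarged, and isomorphisms of families must be compatible with these identifications for large $K$. If $\Sigma$ is closed, a family is just a field on $S\times\Sigma$. A family over a point is called a \emph{configuration}, and $\xi_s$ denotes the configuration at $s\in S$.

\begin{definition}\label{def:observable}
An \emph{observable} is a real-valued function $W$ on the configurations with the following properties.
\begin{enumerate}[(i)]
\item Gauge invariance: $W(\zeta)$ depends only on the isomorphism class of $\zeta$.
\item Reparametrization invariance: $W(\phi^*\zeta)=W(\zeta)$ for all $\phi\in\Diff(\Sigma)$.
\item Smoothness: for every family $\xi$ over a manifold $S$, the function $s\mapsto W(\xi_s)$ is smooth.
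\end{enumerate}
\end{definition}

\begin{remark}\label{rem:transport}
The holonomy of a field $\nabla$ on $M$ along a map $g:\Sigma\to M$ is then $W(g^*\nabla)$. For transport along a compact manifold with boundary, one takes $\Sigma$ to be its interior. In that case (i) and (ii) concern only transformations that are trivial near the boundary. Real values are no restriction, as long as the points of the intended target are separated by smooth functions.
\end{remark}

A \emph{deformation} from $\zeta$ to $\zeta'$ is a family $\xi$ over $\R$ with isomorphisms $\xi_0\cong\zeta$ and $\xi_1\cong\zeta'$. Like paths, deformations can be reversed and concatenated. We denote by $\cC$ the \emph{deformation class} of $\bg$. A family over a connected manifold stays in one class, so the classes can be studied one at a time.

A deformation is \emph{thin} if, locally on $\R\times\Sigma$, it is isomorphic to the pullback of a field on a manifold of dimension at most $n$. Configurations joined by a thin deformation are called \emph{thinly equivalent}. This is an equivalence relation.

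Choose $x\in\Sigma$. Let $E(o)$ be the set of morphisms $\bg|_x\to o$ in $\Pi(\X)$, modulo the action of $\pi_1(\Sigma,x)$ through $\bg$. We set
\[
\hat\X:=\X_E,\qquad Z:=Z^{n+1}(\hat\X).
\]
If $\X$ is simply connected, then $\hat\X=\X$. In general, $\bg$ has a tautological lift to $\hat\X$. This lift extends uniquely to every deformation that starts at $\bg$, because $\{0\}\times\Sigma\subset\R\times\Sigma$ is a homotopy equivalence. Characteristic forms in $Z$ are evaluated on this extension.

Observables pull back to $\hat\X$. In proving Theorem~\ref{thm:A} we may therefore replace $\X$ by $\hat\X$. By the lifting of paths and homotopies, we then have
\begin{equation}\label{eq:star}
\X\text{ is connected, and }\ \pi_1(\Sigma,x)\to\pi_1(\X,\bg|_x)\ \text{ is surjective.}
\end{equation}
This condition passes from $\bg$ to every configuration in $\cC$.

For a deformation $\xi$ and $\omega\in Z^{n+1}(\X)$, the form $\omega(\xi)$ vanishes outside $\R\times K$, since there it is pulled back from an $n$-manifold. We define the \emph{flux up to time $t$} by
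\[
\Phi_t(\xi)(\omega):=\int_{[0,t]\times\Sigma}\omega(\xi),
\]
and write $\Phi:=\Phi_1$. The flux is additive under concatenation and vanishes on thin deformations.

\section{Local analysis of observables}

In this section $\X$ is an arbitrary stack and $W$ is an observable. We extract an $(n+1)$-form from the Taylor expansion of $W$, and show that it computes the first variation.

\subsection{The leading Taylor coefficient}

Let $U\subset\R^n$ be open and let $D\subset U$ be an open ball. A curve in $C_c^\infty(U,\R^m)$ is called smooth if it is a smooth map on $\R\times U$ with support in $\R\times K$ for a compact $K$. A function $w:C_c^\infty(U,\R^m)\to\R$ is called smooth if it is smooth along smooth curves. Such a function has symmetric multilinear derivatives $d^kw_\sigma$, which obey the chain rule and are continuous on the Fr\'echet spaces of maps with support in a fixed compact set \cite[\S3 and \S5]{KM}.

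For $\tau\in C_c^\infty(D,\R^m)$ we consider the enclosed volume
\[
V(\tau):=\frac1{n+1}\int_D\tau\wedge\partial_1\tau\wedge\dots\wedge\partial_n\tau\;dy\ \in\ \textstyle\bigwedge^{n+1}\R^m .
\]
It is invariant under orientation preserving changes of the variable $y$. If $\tau=\sum_{i=0}^nb_iv_i$ with vectors $v_i$ and functions $b_i$ such that $\int b_0\,db_1\wedge\dots\wedge db_n=1$, then $V(\tau)=v_0\wedge\dots\wedge v_n$. Hence the elements $V(\tau)$ span $\bigwedge^{n+1}\R^m$.

\begin{lemma}\label{lem:taylor}
Let $w:C_c^\infty(U,\R^m)\to\R$ be smooth and invariant under $\Diff(D)$. There is a unique alternating $(n+1)$-form $\Theta$ on $\R^m$ such that
\begin{equation}\label{eq:taylor}
w(\sigma_\eps)=w(0)+\eps^{n+1}\,\Theta\big(V(\tau)\big)+O(\eps^{n+2})
\end{equation}
for every smooth curve $\sigma_\eps$ in $C_c^\infty(D,\R^m)$ with $\sigma_0=0$ and initial velocity $\tau$. Moreover, for all $\tau\in C_c^\infty(U,\R^m)$ and $v\in C_c^\infty(D,\R^m)$,
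\begin{equation}\label{eq:taylor2}
dw_{\eps\tau}(v)=\eps^n\int_D\Theta(v,\partial_1\tau,\dots,\partial_n\tau)\,dy+O(\eps^{n+1}).
\end{equation}
\end{lemma}

\begin{proof}
The group $\Diff(D)$ acts linearly, so the derivatives of $w$ at $0$ are invariant. We apply Lemma~\ref{lem:invariant} to their components. Let the first argument $v$ be supported in $D$. Then $d^{k+1}w_0(v,b_1,\dots,b_k)=0$ for $k<n$, and
\[
d^{n+1}w_0(v,b_1,\dots,b_n)=\sum\Theta_{i_0\dots i_n}\int v^{i_0}\,db_1^{i_1}\wedge\dots\wedge db_n^{i_n}
\]
with constants $\Theta_{i_0\dots i_n}$. If all arguments are supported in $D$, the left hand side is symmetric in them, while the integral is alternating in its $n+1$ functions by Stokes' theorem. Hence $\Theta$ is alternating, and
\[
\frac1{n!}\,d^{n+1}w_0(v,\tau,\dots,\tau)=\int_D\Theta(v,\partial_1\tau,\dots,\partial_n\tau)\,dy .
\]
Both formulas now follow from the chain rule and Taylor's theorem in $\eps$. Uniqueness holds because the $V(\tau)$ span.
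\end{proof}

Now let $U=D$, let $D'$ be a ball with closure in $D$, and let $\chi\in C_c^\infty(D)$ be equal to $1$ on $D'$. For $z\in\R^m$, the function $\sigma\mapsto w(\chi z+\sigma)$ is invariant under $\Diff(D')$. We denote by $\Theta_z$ the alternating form that Lemma~\ref{lem:taylor} associates with it.

\begin{lemma}\label{lem:closed}
The differential form $z\mapsto\Theta_z$ on $\R^m$ is smooth, and its exterior derivative vanishes at $z=0$.
\end{lemma}

\begin{proof}
For $\tau$ supported in $D'$ we have
\[
\Theta_z\big(V(\tau)\big)=\frac1{(n+1)!}\,d^{n+1}w_{\chi z}(\tau,\dots,\tau),
\]
which is smooth in $z$. By Lemma~\ref{lem:invariant} with $k=n+1$, there is an $n$-form $\beta$ on $\R^m$ with quadratic coefficients such that
\[
\frac1{(n+2)!}\,d^{n+2}w_0(\sigma,\dots,\sigma)=\int_D\sigma^*\beta
\]
for all $\sigma\in C_c^\infty(D,\R^m)$. The term of $\Theta_z(V(\tau))$ that is linear in $z$ is $\frac1{(n+1)!}d^{n+2}w_0(\chi z,\tau,\dots,\tau)$. This is the coefficient of $\eps^{n+1}$ in $\int_D(\chi z+\eps\tau)^*\beta$. By Stokes' theorem,
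\[
\frac d{d\eps}\int_D(\chi z+\eps\tau)^*\beta=\eps^n\int_{D'}(d\beta)_{z+\eps\tau}(\tau,\partial_1\tau,\dots,\partial_n\tau)\,dy ,
\]
so the coefficient equals $(d\beta)_z(V(\tau))$. Thus $\Theta_z=\Theta_0+(d\beta)_z+O(|z|^2)$.
\end{proof}

\subsection{Holes}

A \emph{disc} in $\Sigma$ is the image of an open ball under an oriented chart $\R^n\hookrightarrow\Sigma$.

\begin{definition}
A \emph{hole} with value $o$ in a configuration $\zeta$ is a disc $D$ together with an isomorphism $\iota:\zeta|_D\cong o_D$.
\end{definition}

Suppose that $o=\nabla|_q$ for a field $\nabla$ on $M$. Let $\sigma:D\to M$ be equal to $q$ outside a compact set $K\subset D$. We use $\iota$ to glue $\zeta|_{\Sigma\setminus K}$ to $\sigma^*\nabla$, and say that the resulting configuration $\zeta[\sigma^*\nabla]$ is obtained by \emph{filling} the hole. Up to isomorphism it does not depend on $K$. Filling can be done in families, and
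\[
\zeta[(\sigma\circ\phi)^*\nabla]\cong\phi^*\big(\zeta[\sigma^*\nabla]\big)\qquad\text{for }\phi\in\Diff(D).
\]
In a chart $\R^m\subset M$ centred at $q$, the function $\sigma\mapsto W(\zeta[\sigma^*\nabla])$ therefore satisfies the hypotheses of Lemma~\ref{lem:taylor}. We obtain a unique element
\[
\Theta=\Theta(\zeta,\iota;\nabla,q)\in\textstyle\bigwedge^{n+1}T_q^*M,
\]
the \emph{response} of the hole, such that
\begin{equation}\label{eq:response}
W\big(\zeta[\sigma_\eps^*\nabla]\big)=W(\zeta)+\eps^{n+1}\,\Theta\big(V(\tau)\big)+O(\eps^{n+2})
\end{equation}
for every compactly supported variation $\sigma_\eps$ of the constant map $q$ with initial velocity $\tau:D\to T_qM$. Formula \eqref{eq:response} does not refer to a chart, and it has the following immediate consequence.

\begin{lemma}\label{lem:response}
The response does not change if $D$ is replaced by a smaller disc, if $(\zeta,\iota,\nabla)$ is replaced by isomorphic data, or if $(\zeta,D,\iota)$ is pulled back along an element of $\Diff(\Sigma)$. If $g:M'\to M$ is smooth and $g(q')=q$, then
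\[
\Theta(\zeta,\iota;g^*\nabla,q')=g^*\,\Theta(\zeta,\iota;\nabla,q).
\]
\end{lemma}

\subsection{The first variation}

We fix an oriented chart $\R^n\subset\Sigma$ and a smooth non-decreasing function $\lambda$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $x\in\R^n$ and $\eps\in\R$ we define
\begin{equation}\label{eq:collapse}
c_x(y):=x+\lambda(|y-x|)\,(y-x),\qquad c_{x,\eps}:=c_x+\eps\,(\id-c_x),
\end{equation}
and extend these maps to $\Sigma$ by the identity. The map $c_x$ collapses the unit disc $D_x$ around $x$ to its centre. For $0<\eps\leq1$ the map $c_{x,\eps}$ lies in $\Diff(\Sigma)$, and on $D_x$ it is given by $y\mapsto x+\eps(y-x)$.

Let $\xi$ be a deformation and fix $t\in\R$. For $v\in C_c^\infty(\Sigma)$, let $\xi_{t+v}$ be the pullback of $\xi$ along $y\mapsto(t+v(y),y)$. The function $v\mapsto W(\xi_{t+v})$ is smooth, so its derivative $J$ at $v=0$ is a distribution on $\Sigma$. Let $\chi\in C_c^\infty(\Sigma)$ be equal to $1$ near the compact set $K$ of the deformation. Then $\xi_{t+s\chi}\cong\xi_{t+s}$, because both are glued from the same field near $K$ and from $\bg$ outside $K$. Hence
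\begin{equation}\label{eq:J}
\frac d{dt}W(\xi_t)=J(\chi).
\end{equation}

The configuration $c_x^*\xi_t$ has a tautological hole $D_x$ with value $\xi|_{(t,x)}$. We take $M=\R\times\Sigma$ and $\nabla=\xi$, and denote the response of this hole by $\Theta_{t,x}\in\bigwedge^{n+1}T^*_{(t,x)}(\R\times\Sigma)$.

\begin{proposition}\label{prop:zoom}
For all $v\in C_c^\infty(\R^n)$,
\[
J(v)=\int_{\R^n}v(x)\,\Theta_{t,x}(\partial_t,\partial_1,\dots,\partial_n)\,dx .
\]
\end{proposition}

\begin{proof}
For $\sigma\in C_c^\infty(\R^n,\R^{1+n})$, let $w^x(\sigma)$ be the value of $W$ on the pullback of $\xi$ along
\[
y\mapsto(t,c_x(y))+\sigma(y),
\]
where the sum is taken in the chart. Since $c_x\circ\phi=c_x$ for $\phi\in\Diff(D_x)$, the function $w^x$ satisfies the hypotheses of Lemma~\ref{lem:taylor}, with $D=D_x$ and $U=\R^n$. The associated alternating form is $\Theta_{t,x}$.

Choose a function $\rho$ with compact support in the open unit ball and integral $1$. Set
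\[
\tau_x:=(0,\id-c_x),\qquad v_x:=\big(\rho(\cdot-x),0\big),\qquad I(x,\eps):=dw^x_{\eps\tau_x}(v_x).
\]
The function $I$ is smooth on $\R^n\times\R$, being a derivative of $W$ along a family. On $D_x$ we have $\partial_i\tau_x=\partial_i$. By \eqref{eq:taylor2} and Taylor's theorem,
\begin{equation}\label{eq:limit}
\eps^{-n}I(x,\eps)\longrightarrow\Theta_{t,x}(\partial_t,\partial_1,\dots,\partial_n)\qquad(\eps\to0),
\end{equation}
locally uniformly in $x$.

On the other hand, let $0<\eps\leq1$ and $\rho_{x,\eps}(y):=\rho((y-x)/\eps)$. Then $\rho_{x,\eps}\circ c_{x,\eps}=\rho(\cdot-x)$, and reparametrization invariance gives
\[
w^x(\eps\tau_x+sv_x)=W\big(c_{x,\eps}^*\,\xi_{t+s\rho_{x,\eps}}\big)=W\big(\xi_{t+s\rho_{x,\eps}}\big).
\]
Thus $\eps^{-n}I(x,\eps)=J(\eps^{-n}\rho_{x,\eps})$. As a function of $x$ this is a mollification of $J$, and so converges to $J$ as a distribution. Comparison with \eqref{eq:limit} proves the claim.
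\end{proof}

\begin{corollary}\label{cor:thin}
An observable takes the same value on thinly equivalent configurations.
\end{corollary}

\begin{proof}
Let $\xi$ be a thin deformation. By Lemma~\ref{lem:response}, each $\Theta_{t,x}$ is the pullback of an alternating $(n+1)$-form on a vector space of dimension at most $n$, and so is zero. By Proposition~\ref{prop:zoom}, $J$ vanishes in every chart, and \eqref{eq:J} shows that $W(\xi_t)$ is constant.
\end{proof}

\section{Classification of observables}

In Section~\ref{sec:form} we assemble the responses of holes into a characteristic form, and in Section~\ref{sec:flux} we complete the proof of Theorem~\ref{thm:A}. In both we assume \eqref{eq:star}, so that $Z=Z^{n+1}(\X)$, and we consider only configurations in $\cC$. Section~\ref{sec:potentials} verifies the hypotheses of the theorem for gauge theories.

\subsection{The characteristic form of an observable}\label{sec:form}

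A \emph{constant hole} with value $o$ in a deformation $\xi$ is a disc $D$ with an isomorphism $\xi|_{\R\times D}\cong o_{\R\times D}$.

\begin{lemma}\label{lem:holes}
Let $\xi$ be a deformation and let $o_1,\dots,o_k$ be points of $\X$. There is a deformation $\xi'$ with disjoint constant holes of values $o_1,\dots,o_k$ such that, for all $t$, the configuration $\xi'_t$ is thinly equivalent to $\xi_t$ and $\Phi_t(\xi')=\Phi_t(\xi)$.
\end{lemma}

\begin{proof}
Take a collapse map $c_x$ as in \eqref{eq:collapse}, and $r\in C_c^\infty(D_x)$ equal to $1$ on a smaller disc $D$. Put
\[
\psi_s(t,y):=\big((1-s\,r(y))\,t,\ c_x(y)\big).
\]
Then $\psi_1^*\xi$ has the constant hole $D$, with value $o:=\xi|_{(0,x)}$.

Fix $t$. The configurations $c_{x,\eps}^*\xi_t$ form a deformation between $\xi_t$ and $(\psi_0^*\xi)_t$, which is thin since it is pulled back from $\Sigma$. The deformation $s\mapsto(\psi_s^*\xi)_t$ is thin as well. Indeed, over $D_x$ it is pulled back from the line $\R\times\{x\}$, and outside the support of $r$ it does not depend on $s$.

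The maps $\psi_1$ and $\psi_0=\id\times c_x$ agree outside $\R\times D_x$ and have rank at most one inside. Moreover, $c_x$ preserves the integrals of compactly supported $n$-forms, being a limit of the maps $c_{x,\eps}$. Hence $\psi_1^*\xi$ has the same flux as $\xi$ at all times.

Finally, choose disjoint discs $D_i\subset D$, functions $r_i\in C_c^\infty(D_i)$ equal to $1$ on smaller discs, and paths $\gamma_i$ from $o$ to $o_i$. We fill $D_i$ with the whisker $r_i^*\gamma_i$, for all $t$ at once. This creates the required holes and contributes no flux. The fillings $(s\,r_i)^*\gamma_i$ show that it does not change the thin equivalence classes.
\end{proof}

The next lemma is the central step, and the one in which we use $n\geq2$.

\begin{lemma}\label{lem:key}
Let $\zeta_0$ and $\zeta_1$ be thinly equivalent configurations, with holes $(D_0,\iota_0)$ and $(D_1,\iota_1)$ of the same value $o=\nabla|_q$. Then
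\[
\Theta(\zeta_0,\iota_0;\nabla,q)=\Theta(\zeta_1,\iota_1;\nabla,q).
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a thin deformation from $\zeta_0$ to $\zeta_1$. We modify it in three steps, until the given holes are the two ends of a constant hole. Each step preserves thinness and, by Lemma~\ref{lem:response}, the two responses.

First, choose a smooth path $x_t$ in $\Sigma$, constant outside $[0,1]$, with $x_0\in D_0$ and $x_1\in D_1$. The pullback of $\xi$ along $t\mapsto(t,x_t)$, with its ends identified by $\iota_0$ and $\iota_1$, is a loop $\gamma$ at $o$. If we precompose the path with a loop in $\Sigma$, the class of $\gamma$ is multiplied by the image of that loop under $\zeta_0$. By \eqref{eq:star}, we can therefore choose the path so that $\gamma$ is null-homotopic. Let $\phi_t$ be a compactly supported isotopy with $\phi_0=\id$ and $\phi_t(x_0)=x_t$. We pull $\xi$ back along $(t,y)\mapsto(t,\phi_t(y))$ and shrink the holes. We may then assume that $D_0=D_1=:D$ and that $\gamma=\xi|_{\R\times\{x_0\}}$.

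Second, let $c:\Sigma\to\Sigma$ be a smooth map that is the identity outside a compact set $K\subset D$, maps $D$ into itself, and collapses a smaller disc $D'$ to $x_0$. We replace $\xi$ by $(\id\times c)^*\xi$. For $i=0,1$ we have $(c^*\zeta_i,c^*\iota_i)\cong(\zeta_i,\iota_i)$, since both are obtained by gluing $\zeta_i|_{\Sigma\setminus K}$ to $o_D$ along $\iota_i$. Now $\xi$ is the pullback of $\gamma$ over $\R\times D'$. Over $D'$, the isomorphisms $\iota_0$ and $\iota_1$ are pulled back from the identifications at the ends of $\gamma$.

Third, let $h$ be a homotopy from $\gamma$ to the constant loop, and let $r\in C_c^\infty(D')$ be equal to $1$ on a disc $D''$. Over $\R\times D'$ we replace $\xi$ by the pullback of $h$ along $(t,y)\mapsto(t,r(y))$, using $h|_{r=0}\cong\gamma$ to glue. The new deformation is thin, because $h$ is a field on $\R^2$ and $2\leq n$. The trivializations of $h$ over $t=0$ and $t=1$ identify its ends with $(\zeta_0,\iota_0)$ and $(\zeta_1,\iota_1)$. The isomorphism $h|_{r=1}\cong o_\R$ is compatible with these trivializations. It therefore makes $D''$ a constant hole that restricts to $\iota_0$ and $\iota_1$.

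We now fill this constant hole with $\sigma^*\nabla$, for a map $\sigma:D''\to M$ that does not depend on $t$. The result is a thin deformation from $\zeta_0[\sigma^*\nabla]$ to $\zeta_1[\sigma^*\nabla]$. By Corollary~\ref{cor:thin}, $W$ has the same value on both, for every $\sigma$. The claim follows from \eqref{eq:response}.
\end{proof}

Let $\zeta$ be a configuration, $\nabla$ a field on $M$, and $q\in M$. By Lemma~\ref{lem:holes}, applied to a constant deformation, there is a configuration $\zeta'$ that is thinly equivalent to $\zeta$ and has a hole $(D,\iota)$ with value $\nabla|_q$. We set
\[
\omega_\zeta(\nabla)_q:=\Theta(\zeta',\iota;\nabla,q).
\]
By Lemma~\ref{lem:key}, this does not depend on any choice.

\begin{theorem}\label{thm:variation}
For every configuration $\zeta$, $\omega_\zeta$ is a characteristic $(n+1)$-form. For every deformation $\xi$,
\[
\frac d{dt}W(\xi_t)=\int_{\{t\}\times\Sigma}\iota_{\partial_t}\,\omega_{\xi_t}(\xi).
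\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:response}, $\omega_\zeta(\nabla)$ depends only on the isomorphism class of $\nabla$ and is compatible with pullback. To see that it is smooth and closed, choose $\zeta'$ and $(D,\iota)$ as above, and a chart $\R^m\subset M$ centred at $q$. Let $w(\sigma):=W(\zeta'[\sigma^*\nabla])$, and let $D'$ and $\chi$ be as in Lemma~\ref{lem:closed}. For $z\in\R^m$, the configuration $\zeta'[(\chi z)^*\nabla]$ has the hole $D'$ with value $\nabla|_z$. It is thinly equivalent to $\zeta'$, since the maps $s\chi z$ take values in a line. Hence $\omega_\zeta(\nabla)_z=\Theta_z$. By Lemma~\ref{lem:closed}, this form is smooth and its exterior derivative vanishes at $q$. The point $q$ was arbitrary.

Since $c_x^*\xi_t$ is thinly equivalent to $\xi_t$, the response $\Theta_{t,x}$ of Proposition~\ref{prop:zoom} is the value of $\omega_{\xi_t}(\xi)$ at $(t,x)$. Thus the distribution $J$ is given by the $n$-form $\iota_{\partial_t}\omega_{\xi_t}(\xi)$ in every chart. This form is supported in $K$, and the formula follows from \eqref{eq:J}.
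\end{proof}

\subsection{Observables as functions of the flux}\label{sec:flux}

By Theorem~\ref{thm:variation}, $W$ is constant along a deformation whose flux vanishes at all times. To treat deformations whose flux vanishes only in total, we compensate the intermediate flux by bubbles.

\begin{lemma}\label{lem:compensate}
Suppose that $Z$ is finite-dimensional. Let $\xi$ be a deformation and let $S\subset Z^*$ be a bounded open ball around $0$. There is a family $(\eta_{t,z})$ over $\R\times S$ with the following properties.
\begin{enumerate}[(a)]
\item For all $t$, the configuration $\eta_{t,0}$ is thinly equivalent to $\xi_t$.
\item The flux of $\eta$ along any path from $(t_0,z_0)$ to $(t_1,z_1)$ is $\Phi_{t_1}(\xi)-\Phi_{t_0}(\xi)+z_1-z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A field $\nabla$ on $\R^{1+n}$ and a function $\rho$ with compact support in the open unit ball of $\R^n$ define a linear form on $Z$,
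\begin{equation}\label{eq:functional}
\omega\longmapsto\int\rho(y)\,\omega(\nabla)_{(0,y)}(\partial_0,\dots,\partial_n)\,dy .
\end{equation}
If all these linear forms vanish on $\omega$, then $\omega(\nabla)$ vanishes at the origin for every $\nabla$, and $\omega=0$ by naturality. So there are pairs $(\nabla_j,\rho_j)$, $j=1,\dots,d$, for which they form a basis of $Z^*$.

Let $D$ be the open ball of radius $2$, and let $\chi\in C_c^\infty(D)$ be equal to $1$ on the unit ball. We define
\[
\sigma_j:\R\times D\to\R^{1+n},\qquad\sigma_j(s,y):=\big(s\rho_j(y),\,\chi(y)\,y\big),
\]
and $\Psi:\R^d\to Z^*$ by
\[
\Psi(s_1,\dots,s_d)(\omega):=\sum_j\int_{[0,s_j]\times D}\sigma_j^*\,\omega(\nabla_j).
\]
The partial derivatives of $\Psi$ at $0$ are the basis elements \eqref{eq:functional}. Hence $\Psi$ has a smooth inverse near $\Psi(0)=0$. We choose $N\in\mathbb N$ so large that this inverse is defined on $\frac1NS$.

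By Lemma~\ref{lem:holes}, we may assume that $\xi$ has $Nd$ disjoint constant holes, $N$ of them with value $\nabla_j|_0$ for each $j$. We identify each hole with $D$. Let $\eta_{t,z}$ be obtained from $\xi_t$ by filling the holes of type $j$ with $\sigma_j(s_j,\cdot)^*\nabla_j$, where $(s_1,\dots,s_d)=\Psi^{-1}(z/N)$. These fillings form a family over $\R\times S$. Along a path, the holes contribute $z_1-z_0$ to the flux, and their complement contributes $\Phi_{t_1}(\xi)-\Phi_{t_0}(\xi)$. This proves (b). The maps $\sigma_j(0,\cdot)$ take values in $\{0\}\times\R^n$, so scaling them to zero is a thin deformation. This proves (a).
\end{proof}

We denote by $\Lambda\subset Z^*$ the group of \emph{periods}, that is, of fluxes of deformations from $\bg$ to itself.

\begin{theorem}\label{thm:classification}
Suppose that $Z$ is finite-dimensional. For every observable $W$ there is a unique function $f:Z^*\to\R$ with $W(\xi_1)=f(\Phi(\xi))$ for all deformations $\xi$ of $\bg$. This defines a bijection between the restrictions of observables to $\cC$ and the smooth $\Lambda$-periodic functions on $Z^*$.
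\end{theorem}

\begin{proof}
Let $\xi$ be any deformation in $\cC$ with $\Phi(\xi)=0$. We apply Lemma~\ref{lem:compensate} with a ball $S$ that contains $-\Phi_t(\xi)$ for all $t\in[0,1]$. Along the path $t\mapsto(t,-\Phi_t(\xi))$, the flux of $\eta$ vanishes at all times. By Theorem~\ref{thm:variation}, $W(\eta_{0,0})=W(\eta_{1,0})$. By Corollary~\ref{cor:thin}, $W(\xi_0)=W(\xi_1)$.

If two deformations of $\bg$ have the same flux, we apply this to the concatenation of one with the reverse of the other. Hence $f$ is well-defined on the set of all fluxes. Next we apply Lemma~\ref{lem:compensate} to the constant deformation of $\bg$ and an arbitrary ball $S$. It shows that every $z\in S$ is a flux and that $f(z)=W(\eta_{0,z})$. So $f$ is defined everywhere, unique and smooth. It is $\Lambda$-periodic since the flux is additive.

Conversely, a smooth $\Lambda$-periodic function $f$ defines a gauge invariant function $W(\xi_1):=f(\Phi(\xi))$ on $\cC$, which we extend by zero. It is reparametrization invariant, because isotopies give thin deformations. It is smooth, because for a family over a ball the flux along the segment from the centre to $s$ depends smoothly on $s$.
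\end{proof}

Together with the reduction to \eqref{eq:star} in Section~\ref{sec:observables}, this proves Theorem~\ref{thm:A}.

\subsection{Theories with local potentials}\label{sec:potentials}

For Fr\'echet spaces $L_1,\dots,L_r$ we consider the sheaf of \emph{potentials}
\[
\Omega_L(M):=\Omega^1(M,L_1)\times\dots\times\Omega^r(M,L_r).
\]
On a point the only potential is zero. A morphism of stacks $j:\Omega_L\to\X$ thus determines a point $o:=j(0)$, and $j(a)|_q=o$ for all $a$ and $q$.

\begin{definition}\label{def:potentials}
A stack $\X$ has \emph{local potentials} in $L$ if there is a morphism $j:\Omega_L\to\X$ with the following properties.
\begin{enumerate}[(i)]
\item Every field is locally isomorphic to one of the form $j(a)$.
\item For every potential $a$, point $q$ and automorphism $g$ of $o$, there is an isomorphism $j(a)\to j(a')$ near $q$ that restricts to $g$ at $q$.
\end{enumerate}
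It has \emph{connected structure group} if, in addition, for every automorphism $g$ of $o$ there are $a\in\Omega_L(\R)$ and an isomorphism $o_\R\to j(a)$ that restricts to the identity at $0$ and to $g$ at $1$.
\end{definition}

Condition (ii) holds as soon as constant gauge transformations act on potentials. The definition places no condition on the form of the other gauge transformations.

\begin{proposition}\label{prop:potentials}
Let $\X$ have local potentials in $L$.
\begin{enumerate}[(a)]
\item If $\X$ has connected structure group, then it is simply connected.
\item If all $L_i$ are finite-dimensional, then $Z$ is finite-dimensional, for all $\Sigma$ and $\bg$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (i), every point is isomorphic to $o$. Subdividing $[0,1]$, we can write every loop at $o$ as a product in $\Pi(\X)$ of automorphisms of $o$ and of loops $j(a)$ with $a\in\Omega_L(\R)$. The latter are null-homotopic, by means of the potential $r\cdot a$ on $\R^2$. Hence every element of $\pi_1(\X,o)$ comes from an automorphism of $o$. If the structure group is connected, each such loop is isomorphic to one of the form $j(a)$. This proves (a).

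For (b), write $\hat\X=\X_E$ and fix $e\in E(o)$. For $a\in\Omega_L(\R^{n+1})$, let $\hat\jmath(a)$ be the lift of $j(a)$ to $\hat\X$ with value $e$ at the origin. By the first paragraph, the automorphisms of $o$ act transitively on $E(o)$. By (i) and (ii), every field of $\hat\X$ on $\R^{n+1}$ is therefore isomorphic to some $\hat\jmath(a)$ near the origin. So $\omega\in Z$ is determined by the function
\[
\mu(a):=\omega(\hat\jmath(a))_0(\partial_0,\dots,\partial_n).
\]
This function is smooth, since a smooth curve of potentials is a potential on $\R\times\R^{n+1}$ that vanishes along $\R\times\{0\}$. By naturality,
\begin{equation}\label{eq:scaling}
\mu(T^*a)=\det(T)\,\mu(a)
\end{equation}
for all linear maps $T$. For $T=\eps\cdot\id$, the curve $T^*a$ has a Taylor expansion $\eps a_1+\eps^2a_2+\cdots$, in which $a_i$ has polynomial coefficients of degree less than $i$. Comparing the coefficients of $\eps^{n+1}$ in \eqref{eq:scaling}, we see that $\mu(a)$ is a polynomial of degree at most $n+1$ in $a_1,\dots,a_{n+1}$. These polynomials form a finite-dimensional space.
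\end{proof}

The scaling argument in (b) is standard. More precisely, $\omega$ is a polynomial in the components of $a$ and $da$, by \cite{NS}.

\section{Surface holonomy of adjusted connections}

We now take $n=2$. We recall adjusted connections and compute their characteristic 3-forms, and then prove Theorems~\ref{thm:B} and~\ref{thm:C}.

\subsection{Adjusted connections and their characteristic forms}

Let $\Gamma=(H\xrightarrow{\st}G\xrightarrow{\alpha}\mathrm{Aut}(H))$ be a central, smoothly separable crossed module of Fr\'echet Lie groups, as in \cite[\S2.1]{LW}. We assume that $A=\ker\st$ and $F=G/\st(H)$ are finite-dimensional, and denote the projection by $p:G\to F$. We fix a splitting, that is, a continuous linear map $u:\fg\to\fh$ with $\st_*u\,\st_*=\st_*$ and $u\,\st_*u=u$. We also fix an adjustment $\kappa:G\times\fg\to\fh$ that is adapted to $u$ \cite[\S2.1]{LW}. Among its axioms are
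\begin{equation}\label{eq:kappa}
\kappa(g_1g_2,X)=\kappa(g_1,\Ad_{g_2}X)+\kappa(g_2,X),\qquad \st_*\kappa(g,X)=\st_*u(\Ad_gX-X).
\end{equation}
Let $\kappa_*:\fg\times\fg\to\fh$ be its derivative in the first argument. The adjusted Kassel-Loday class is the invariant symmetric bilinear form $B:\ff\times\ff\to\fa$ with
\begin{equation}\label{eq:B}
\kappa_*(X,X)=-B(p_*X,p_*X),
\end{equation}
see \cite[\S4.1]{LW}.

We recall the following from \cite{RSW,TD,Wal}. Locally, a connection is a pair of forms $a\in\Omega^1(M,\fg)$ and $b\in\Omega^2(M,\fh)$. We write $R_a:=da+\frac12[a\wedge a]$. The connection is \emph{adapted} if its fake curvature $R_a-\st_*b$ lies in the kernel of $u$. A gauge transformation consists of $g:M\to G$ and $\varphi\in\Omega^1(M,\fh)$, and acts by
\begin{equation}\label{eq:gauge}
\begin{aligned}
a'&=\Ad_g(a)-dg\,g^{-1}-\st_*\varphi,\\
b'&=\alpha_g(b)-d\varphi-\alpha_*(a'\wedge\varphi)-\tfrac12[\varphi\wedge\varphi]+\kappa(g,R_a-\st_*b).
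\end{aligned}
\end{equation}
The 2-morphisms are given by maps $h:M\to H$, and change $g$ to $\st(h)g$. Sheafification yields the stack $\X_\Gamma$ of $\Gamma$-bundle gerbes with adapted adjusted connection \cite{Wal}. The \emph{3-curvature}
\[
\cH:=db+\alpha_*(a\wedge b)+\kappa_*\big(a\wedge(R_a-\st_*b)\big)
\]
is $\fa$-valued and gauge invariant, and it satisfies
\begin{equation}\label{eq:bianchi}
d\cH=-B(p_*R_a\wedge p_*R_a).
\end{equation}

The adapted connections are exactly the pairs $(a,\,u(R_a)+\beta)$ with $\beta\in\Omega^2(M,\fa)$. Hence $\X_\Gamma$ has local potentials $(a,\beta)$, with $L_1=\fg$ and $L_2=\fa$.

\begin{proposition}\label{prop:forms}
The map $\ell\mapsto\ell\circ\cH$ is an isomorphism $(\fa/\fb)^*\cong Z^3(\X_\Gamma)$. If $F$ is connected, then $\X_\Gamma$ is simply connected.
\end{proposition}

\begin{proof}
Let $\omega\in Z^3(\X_\Gamma)$, and let $\mu$ be its value at the origin on potentials over $\R^3$, as in the proof of Proposition~\ref{prop:potentials}. After a gauge transformation near the origin we may assume that $a$ vanishes at the origin. The rescaled potential $(a,\beta)$ is then of order $\eps^2$. By \eqref{eq:scaling},
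\[
\mu(a,\beta)=d\mu_0(a_3,\beta_3),
\]
where $a_3$ is the quadratic Taylor term of $a$ and $\beta_3$ is the linear Taylor term of $\beta$. The linear map $d\mu_0$ also transforms by the determinant under $\mathrm{GL}_3(\R)$. With $V=(\R^3)^*$, the representation $\bigwedge^3V$ does not occur in $\mathrm{Sym}^2V\otimes V$, and it occurs once in $V\otimes\bigwedge^2V$. So there is $\ell\in\fa^*$, independent of the potential, such that $\omega=\ell(d\beta)$ at the origin. There $\cH=d\beta$, because $a$ and $dR_a=-[a\wedge R_a]$ vanish. By gauge invariance and naturality, $\omega=\ell\circ\cH$.

By \eqref{eq:bianchi}, $\ell\circ\cH$ is closed if $\ell$ vanishes on $\fb$. For the converse, take $a=X\,(y_1dy_2+y_3dy_4)$ on $\R^4$, which gives $\ell(B(p_*X,p_*X))=0$. The connections with $a=0$ show that $\ell\circ\cH$ determines $\ell$.

An automorphism of the trivial connection over a point is an element $g\in G$. If $F$ is connected, then up to a 2-morphism $g$ lies in the identity component of $G$. A smooth path from $1$ to $g$ is a gauge transformation over $\R$ as required in Definition~\ref{def:potentials}. The second claim follows from Proposition~\ref{prop:potentials}~(a).
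\end{proof}

\subsection{Smooth observables}

Let $F$ be connected, so that $Z^*=\fa/\fb$. It remains to compute the periods. We write $\Lambda_A$ for the kernel of $\exp:\fa\to A$.

For the upper bound we use the lifting theorem of Tellez-Dominguez \cite{TD}, in the formulation of Waldorf \cite{Wal}. Every principal $F$-bundle $P$ with connection has a Chern-Simons 2-gerbe $\mathbb{CS}_P$ with structure group $A$, and the adjustment equips it with a connection. A field of $\X_\Gamma$ with underlying bundle $P$ is equivalent to a trivialization of $\mathbb{CS}_P$ with compatible connection. Up to sign conventions, the 3-form of this trivialization is $\cH$, and the curvature of $\mathbb{CS}_P$ is the Chern-Weil form of $B$.

\begin{lemma}\label{lem:periods}
The group $\Lambda$ contains the image of $\Lambda_A$ in $\fa/\fb$. If $\Sigma$ is closed, the two are equal.
\end{lemma}

\begin{proof}
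The periods do not change if $\bg$ is deformed, so we may assume that it has a hole $D$. Let $\beta\in\Omega^2_c(D,\fa)$ have its integral in $\Lambda_A$. Filling the hole with the connections $(0,t\beta)$ is a deformation with flux $\int\beta$. The form $\beta$ is the curvature of a principal $A$-bundle with connection over $D$ that has a flat trivialization outside a compact set. This bundle is an isomorphism between the $A$-gerbes with connection given by $0$ and by $\beta$, and it is the identity outside that set. So the deformation returns to $\bg$.

Conversely, let $\Sigma$ be closed. A deformation from $\bg$ to itself glues to a field on $Y=S^1\times\Sigma$, and its flux is the class of $\int_Y\cH$. Let $P$ be the underlying $F$-bundle. By the lifting theorem, $\exp\int_Y\cH$ is the holonomy of $\mathbb{CS}_P$ around $Y$, or its inverse. The space $BF$ is simply connected and $\pi_3(BF)=\pi_2(F)=0$. By the Hurewicz theorem, $\Omega_3^{\mathrm{SO}}(BF)=H_3(BF,\mathbb Z)=0$. Hence $P$ and its connection extend over a compact oriented 4-manifold with boundary $Y$. The holonomy is then the exponential of the integral of the Chern-Weil form of $B$, and so lies in $\exp\fb$. Thus $\int_Y\cH\in\fb+\Lambda_A$.
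\end{proof}

\begin{theorem}\label{thm:adjusted}
Let $F$ be connected.
\begin{enumerate}[(a)]
\item For every connected oriented surface $\Sigma$ and every observable $W$ of $\X_\Gamma$, there is a unique $f\in C^\infty(A_B)$ such that, for all deformations $\xi$ of $\bg$,
\[
W(\xi_1)=f\Big(\exp\int_{[0,1]\times\Sigma}\cH(\xi)\Big).
\]
\item If $\Sigma$ is closed, then $\hol(\xi_1):=\exp\int_{[0,1]\times\Sigma}\cH(\xi)$ is a well-defined surjective map $\cC\to A_B$, and every $f\in C^\infty(A_B)$ occurs.
\end{enumerate}
\end{theorem}

\begin{proof}
The exponential map identifies $\fa/\overline{(\fb+\Lambda_A)}$ with $A_B$. Hence $C^\infty(A_B)$ is the space of smooth functions on $\fa/\fb$ that are periodic under $\Lambda_A$. The claims follow from Theorem~\ref{thm:classification}, Proposition~\ref{prop:forms} and Lemma~\ref{lem:periods}.
\end{proof}

The lifting theorem enters only in part (b), which asserts that the abelian holonomy exists.

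\subsection{Continuous observables and the Calabi invariant}

Here $F$ need not be connected, and $\Sigma$ is any connected oriented surface. A \emph{continuous observable} is defined as in Definition~\ref{def:observable}, with continuity in place of smoothness in (iii).

Since $\Gamma$ is central, a form $\beta\in\Omega^2_c(\Sigma,\fa)$ can be added to all local 2-forms $b$ of a configuration $\zeta$, without changing its gluing data. If $\beta=d\varphi$ with $\varphi\in\Omega_c^1(\Sigma,\fa)$, the gauge transformation $(1,-\varphi)$ is an isomorphism from $\zeta$ to the result. So the isomorphism class of the result depends only on $x=\int\beta\in\fa$, and we denote it by $\zeta+x$. This operation commutes with $\Diff(\Sigma)$.

\begin{theorem}\label{thm:calabi}
Suppose that $G$ has an exponential map. Then every continuous observable of $\X_\Gamma$ satisfies
\[
W(\zeta+x)=W(\zeta)\qquad\text{for all configurations $\zeta$ and all }x\in\fb .
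\]
\end{theorem}

\begin{proof}
By \eqref{eq:B} and polarization, it suffices to treat $x=m\,\kappa_*(X,X)$ with $m\in\R$ and $X\in\ker u$. For $0<\eps\leq1$ we have $W(c_{y,\eps}^*\zeta)=W(\zeta)$ and $W(c_{y,\eps}^*\zeta+x)=W(\zeta+x)$, with the maps of \eqref{eq:collapse}. By continuity the same holds for $\eps=0$. So we may assume that $\zeta$ has a hole $D$, which we identify with the ball of radius $2$.

Choose $\lambda\in\Omega^1_c(D)$ that equals $\frac12r^2d\theta$ on the unit disc, in polar coordinates. The connection $(\eps X\lambda,0)$ is adapted, since its fake curvature is $\eps X\,d\lambda$. Let $\zeta^\eps$ be obtained by filling the hole with it.

For $k\in C_c^\infty((0,1))$, consider the twist $\phi(r,\theta):=(r,\theta+k(r))$, which lies in $\Diff(D)$. We have
\[
\phi^*\lambda=\lambda+df,\qquad f(r):=-\int_r^1\tfrac12\,s^2k'(s)\,ds ,
\]
where $f$ is smooth and has compact support in the open unit disc. Up to normalization, the Calabi invariant of $\phi$ is
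\[
\mathrm{Cal}(\phi):=\int_Df\,d\lambda=2\pi\int_0^1r^3k(r)\,dr .
\]
It takes every real value as $k$ varies.

By \eqref{eq:kappa}, $s\mapsto\kappa(\exp(sX),X)$ is additive, and hence equal to $s\,\kappa_*(X,X)$. By \eqref{eq:gauge}, the compactly supported gauge transformation $(\exp(\eps fX),0)$ therefore maps
\[
\phi^*(\eps X\lambda,0)=\big(\eps X(\lambda+df),\,0\big)\quad\text{ to }\quad\big(\eps X\lambda,\ \eps^2\kappa_*(X,X)\,f\,d\lambda\big).
\]
In other words,
\begin{equation}\label{eq:anomaly}
\phi^*\zeta^\eps\;\cong\;\zeta^\eps-\eps^2\,\mathrm{Cal}(\phi)\,B(p_*X,p_*X).
\end{equation}
For $\eps\neq0$ we choose $\phi$ with $\eps^2\mathrm{Cal}(\phi)=m$, and obtain $W(\zeta^\eps)=W(\zeta^\eps+x)$. Both sides are continuous in $\eps$, and $\zeta^0\cong\zeta$.
\end{proof}

\begin{remark}
Continuous observables need not be abelian. If $F$ is compact and $|\cdot|$ is an invariant norm on $\ff$, then $|p_*R_a|$ is a well-defined density on $\Sigma$. Its integral over a closed surface is a continuous observable that is not a function of $\hol$, unless $\ff=0$. So smoothness cannot be weakened to continuity in Theorems~\ref{thm:A} and~\ref{thm:B}.
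\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Ordinary connections}\label{sec:ordinary}

Let $F$ be a connected Lie group, and let $\X=B_\nabla F$ be the stack of principal $F$-bundles with connection. It has local potentials in $L_1=\ff$ and connected structure group, and so is simply connected. By the theorem of Freed and Hopkins \cite{FH}, the Chern-Weil construction is an isomorphism $\mathrm{Sym}^k(\ff^*)^F\cong Z^{2k}(\X)$, and there are no non-zero characteristic forms of odd degree.

A function $W$ as in Theorem~\ref{thm:D} defines an observable on the class of all connections on bundles isomorphic to $P$. It is smooth in families, because a bundle over $S\times\Sigma$ is, locally in $S$, a pullback from $\Sigma$. The flux of the segment from a reference connection to another connection is, by definition, the collection of their relative Chern-Simons invariants. Thus Theorem~\ref{thm:D} follows from Theorem~\ref{thm:classification}.

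For $n=1$ the statement fails. If $F=\mathrm{SU}(2)$, then $Z^2(\X)=0$, but the trace of the holonomy is a non-constant observable on the circle.

\subsection{The string 2-group}

For the string 2-group $\mathrm{String}(d)$, $d\geq5$, we have $F=\mathrm{Spin}(d)$ and $A=\mathrm U(1)$. Its adapted adjustment is unique up to isomorphism, and $B$ is a non-zero multiple of the Killing form \cite[\S7.2]{LW}. Hence $\fb=\fa$, and $A_B$ is trivial.

\begin{corollary}
Every observable of string connections on a surface is constant along all deformations. No continuous observable changes when a compactly supported real 2-form is added to the connection.
\end{corollary}

By Remark~\ref{rem:transport}, this applies to parallel transport along bigons. Suppose a smooth transport changes under some deformation of the connection that is supported in the interior of the bigon. Then it must also change under some reparametrization or some gauge transformation supported in the interior.

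\subsection{Products and categorical tori}

For the product crossed module $BA\times F_{\mathrm{dis}}$ with $F$ connected and the zero adjustment, we have $B=0$. The observables on a deformation class are the smooth functions of the holonomy of the $A$-gerbe. They do not depend on the $F$-connection.

The categorical torus of an integral bilinear form $J$ has a unique adjustment, and $B=\frac12(J+J^{tr})$ \cite[\S7.3]{LW}. Here $A$ is a circle. By Theorem~\ref{thm:adjusted}, there are observables on a closed surface that are not locally constant if and only if $J$ is skew-symmetric.

\subsection{Fake-flat connections}

Let $\Gamma$ be a finite-dimensional, smoothly separable crossed module, not necessarily central, and let $\X$ be the stack of fake-flat $\Gamma$-connections. Locally every such connection is gauge equivalent to a pair $(0,\beta)$ with $\beta\in\Omega^2(M,\fa)$ \cite{Gas,SS}, and constant gauge transformations preserve such pairs. So $\X$ has local potentials in $L_2=\fa$, and Theorem~\ref{thm:A}~(2) applies, with characteristic forms that are locally of the form $\ell(d\beta)$. The surface holonomy of \cite{SW} is consistent with this. Its non-abelian ingredient is the monodromy of the underlying flat $F$-bundle, which does not change under deformations within $\X$.

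\subsection{A six-form potential}

Consider any simply connected stack with local potentials $c_3\in\Omega^3(M)$ and $c_6\in\Omega^6(M)$ in which
\[
(c_3,c_6)\cong(c_3+d\lambda,\ c_6-\lambda\wedge dc_3)\qquad\text{for all }\lambda\in\Omega^2(M),
\]
as in eleven-dimensional supergravity. By \cite{NS}, a natural 7-form of the potentials is a linear combination of $dc_6$ and $c_3\wedge dc_3$. Only the multiples of $dc_6$ are closed, and $dc_6$ is not gauge invariant. Hence $Z^7=0$, and every observable on a 6-manifold is constant along all deformations.

\appendix

\section{Invariant multilinear functionals}

We prove the statement from invariant theory that was used in Lemmas~\ref{lem:taylor} and~\ref{lem:closed}. Its second half is the classical argument for natural differential operators, cf.\ \cite{Pal,NS}.

\begin{lemma}\label{lem:invariant}
Let $U\subset\R^n$ be open, let $D\subset U$ be an open ball, and let
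\[
T:C_c^\infty(D)\times C_c^\infty(U)^k\to\R
\]
be multilinear, separately continuous and invariant under $\Diff(D)$. Assume either that $k\leq n$, or that $k=n+1$ and $U=D$. Then there are constants $c_I$, indexed by the subsets $I=\{i_1<\dots<i_n\}$ of $\{1,\dots,k\}$, such that
\[
T(b_0,\dots,b_k)=\sum_Ic_I\int_Db_0\Big(\prod_{i\geq1,\ i\notin I}b_i\Big)\,db_{i_1}\wedge\dots\wedge db_{i_n}.
\]
In particular, $T=0$ if $k<n$.
\end{lemma}

\begin{proof}
We argue by induction on $k$, for all $D$ and $U$ at once. By the Schwartz kernel theorem, $T$ is a distribution on $D\times U^k$. We first show that it is supported on the diagonal. For $k=0$ there is nothing to show.

Let $(y_0,\dots,y_k)$ be a point off the diagonal, and let $N:=\{i\geq1: y_i=y_0\}$, so that $|N|<k$. Choose a small ball $D'\subset D$ around $y_0$, and for $i\notin N$ small balls around $y_i$ that are disjoint from $D'$. It suffices to show that $T$ vanishes when each $b_i$ is supported in the ball around $y_i$.

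Suppose that $|N|<n$. We fix the $b_i$ with $i\geq1$ and $i\notin N$. As a function of the remaining $|N|+1$ arguments, $T$ is invariant under $\Diff(D')$, and so vanishes by induction. Otherwise $k=n+1$, $U=D$, and there is exactly one index $i\geq1$ outside $N$. We fix all arguments except $b_i$. Then $T$ is a linear functional of $b_i$ that is invariant under the diffeomorphisms of the ball around $y_i$. It vanishes by the case $k=0$.

By the structure theorem for distributions supported on a submanifold \cite[Thm.~2.3.5]{Hor}, $T$ is a locally finite sum
\[
T(b_0,\dots,b_k)=\sum_{\nu_1,\dots,\nu_k}\big\langle T_\nu,\ b_0\,\partial^{\nu_1}b_1\cdots\partial^{\nu_k}b_k\big\rangle
\]
with uniquely determined distributions $T_\nu$ on $D$. Differentiating the invariance, we obtain
\[
\sum_{i=0}^kT(b_0,\dots,Xb_i,\dots,b_k)=0
\]
for every vector field $X$ with compact support in $D$. Only the germ of $X$ along the support of $b_0$ enters, so the identity holds for all vector fields. For constant $X$ it says that the $T_\nu$ are constants. For linear $X$ it says that the polynomial
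\[
Q(\theta_1,\dots,\theta_k):=\sum T_\nu\,\theta_1^{\nu_1}\cdots\theta_k^{\nu_k}
\]
in $k$ covectors is invariant under $\mathfrak{sl}_n$ and homogeneous of degree $n$. By the first fundamental theorem of invariant theory for $\mathrm{SL}_n$, $Q$ is a linear combination of the determinants $\det(\theta_{i_1},\dots,\theta_{i_n})$. This is the claimed formula.
\end{proof}

\end{document}
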